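# Exactly Solvable Random Graph Ensembles with Extensively Many Short Cycles beyond Degree Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, with full proofs, ensembles of random graphs with prescribed degrees at most $d$ and a bias towards cycles of lengths $3,\dots,K$. The solution holds for all $d\ge3$ if $K\le4$, and for any $K$ if $d\ge c_0K^3$, where $c_0$ is an absolute constant. Up to $o(N)$ nodes, a typical graph consists of isolated cliques, isolated complete bipartite graphs and a locally tree-like remainder. We obtain the free energy to order $N$. For regular graphs we find the phase diagram and the spectral density, and show that the shattering transition is of first order, in contrast to degree two. For irregular degrees, up to and including the first transition, we locate the critical point at which the jump disappears. We also determine the probability that a random regular graph has extensively many cycles of a given length.

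## 1. Introduction

Maximum entropy ensembles with fixed degrees and a bias towards short cycles are natural null models for clustered networks. They are hard to analyse, because the bias destroys the tree-like structure on which most methods depend. Aguirre López, Barucca, Fekom and Coolen [1] solved the 2-regular case, where every graph is a union of rings, and found a continuous transition at couplings of order $\log N$. For 3-regular graphs with a bias on triangles and squares they could only give simulations.

Simulations at higher degree show that a triangle bias breaks the graph into near-cliques [2], and that a square bias produces bipartite clusters [3]. Aguirre López and Coolen [4,5] studied the regime of rare cycles and estimated the location of the triangle transition with a non-rigorous Poisson approximation.

The closest rigorous work is that of van der Hoorn, Lippner and Mossel [6]. They counted regular graphs with extensively many triangles to leading order $N\log N$, and showed that almost all the triangles lie in isolated cliques. Harangi [7] determined the attainable pairs of triangle and square densities. Lippner and Ortiz San Miguel [8] proved that, for large $d$, cliques maximise the density of odd cycles and complete bipartite graphs that of even cycles. They conjectured an analogue of the structure theorem of [6] for general subgraphs, and pointed out that it is open even for squares. Basak and Karmakar [9] treat diverging degrees. A model without degree constraints, biased by the number of nodes in triangles, was solved in [10].

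In this paper we solve the ensemble of [1] beyond degree two, with all cycle biases acting at once. This includes the 3-regular model simulated in [1]. We obtain the order $N$ term of the free energy, which decides the nature of the transition. The method of revealing links in a random node order is taken from [6]. The main new ingredient is an inequality that bounds all short cycle counts simultaneously by the entropy that they cost.

Section 2 defines the model. Section 3 gives the solution, the phases and the spectra. Section 4 treats hard constraints on the number of cycles, and proves the structure theorem of [6] for squares and longer cycles. Section 5 proves the cycle inequality, and section 6 discusses the limits of the solution.

## 2. Definitions

Fix degrees $k_1,\dots,k_N\le d$ with even sum $S$, and let $N_d$ of them equal $d$. We assume that $S/N\to\bar k$ and $N_d/N\to p>0$. The regular case is $k_i=d$ for all $i$. On simple graphs $\mathbf A$ with these degrees we define

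$$
p(\mathbf A)=\frac1{Z_N}\exp\Big(\sum_{\ell=3}^K\ell\alpha_\ell n_\ell(\mathbf A)\Big),\tag{1}
$$

where $n_\ell$ is the number of $\ell$-cycles. Averages over (1) are written $\langle\cdot\rangle$. If $w_\ell(e)$ is the number of $\ell$-cycles through the link $e$, then $\ell n_\ell=\sum_ew_\ell(e)$. Throughout we assume

$$
K=4,\ d\ge3\qquad\text{or}\qquad K\ge5,\ d\ge c_0K^3 .\tag{2}
$$

A pure triangle bias is the case $\alpha_4=0$.

Two graphlets $H$ will appear, the clique $C=K_{d+1}$ and the biclique $B=K_{d,d}$.

| | $C$ | $B$ |
|---|---|---|
| nodes $v_H$ | $d+1$ | $2d$ |
| links $e_H$ | $d(d+1)/2$ | $d^2$ |
| automorphisms $a_H$ | $(d+1)!$ | $2(d!)^2$ |
| $\beta_H=e_H-v_H+1$ | $d(d-1)/2$ | $(d-1)^2$ |
| $\sigma_H=\beta_H/e_H$ | $(d-1)/(d+1)$ | $(d-1)^2/d^2$ |
| $\ell$-cycles per link $w^H_\ell$ | $\prod_{i=1}^{\ell-2}(d-i)$ | $\prod_{i=1}^{\ell/2-1}(d-i)^2$ for even $\ell$, else $0$ |

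Note that $0<\sigma_C-\sigma_B<d^{-2}$. We write $\mu_H$ for the fraction of nodes in components isomorphic to $H$, and $\mu=\mu_C+\mu_B$. All other components together form the *remainder*.

Given an ordering of the nodes, list the links by their earlier endpoint, breaking ties by the later one. A link is *$L$-closing* if it is the last link of some cycle of length at most $L$. Let $r_L(e)$ be the probability of this under a uniformly random ordering, and put $R_L=\sum_er_L(e)$. By symmetry, $r_L(e)\ge1/L$ for each link on such a cycle. Hence the number of cycles of length at most $L$ is $O(R_L)$.

## 3. Analytical solution

### 3.1. Summation over graphs

Suppose there are $j_H$ components of type $H$, covering $M=\sum_Hv_Hj_H$ nodes in total. Summing over their placements gives the exact formula

$$
Z_N=\sum_{j_C,j_B}\frac{N_d!}{(N_d-M)!}\prod_H\frac1{j_H!}\Big(\frac{\exp(e_H\sum_\ell\alpha_\ell w_\ell^H)}{a_H}\Big)^{j_H}\,Y_M .\tag{3}
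$$

Here $Y_M$ is the total weight of all possible remainders. We compare it with

$$
\Omega_M=(S-dM-1)!!\;(d!)^M\Big/\prod_ik_i! ,
$$

the number of pairings of the remaining stubs divided by the number of pairings per simple graph.

For bounded degrees, the numbers of loops, double links and short cycles in a random pairing are asymptotically independent Poisson variables with bounded means [11,12]. A fraction bounded away from zero of all pairings therefore give simple graphs of girth above $K$. Such graphs have weight one, so

$$
Y_M\ge c\,\Omega_M\quad\text{whenever } S-dM\ge S_0,\tag{4}
$$

for positive constants $c,S_0$. The upper bound rests on two lemmas.

**Lemma 1.** *For fixed $L$ and any $z\ge1$, the sum of $z^{R_L}$ over all remainders on a given node set is at most $\Omega_M\exp(O(z\log N))$.*

*Proof.* By Jensen's inequality, it suffices to fix the node ordering and replace $R_L$ by the number of closing links. Generate a uniform pairing by visiting the nodes in this order and pairing the free stubs of each. Let $S_u$ be the total number of free stubs when node $u$ is reached.

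Fix an order $\pi$ in which to pair the free stubs of $u$, and let $X_\pi$ count the steps that close a cycle of length at most $L$. At most $d^{L+1}$ stubs lie within distance $L-1$ of $u$. Conditionally on the past, therefore,

$$
\mathbb E z^{X_\pi}\le(1+y_u)^d,\qquad y_u=\frac{z\,d^{L+1}}{\max(1,S_u-2d)} .
$$

The law of the resulting pairs does not depend on $\pi$. If the graph is simple, the number of closing links with earlier endpoint $u$ equals $X_\pi$ for the $\pi$ that sorts the partners. Moreover,

$$
\mathbb Ez^{\max_\pi X_\pi}\le1+d!\,[(1+y_u)^d-1]\le(1+y_u)^{d\cdot d!}.
$$

The values $S_u$ are distinct for nodes that still have free stubs, so over these nodes $\sum_uy_u=O(z\log N)$ for every outcome. Successive conditioning gives the claim. ∎

**Lemma 2 (cycle inequality).** *There is $\varepsilon=\varepsilon(d,K)\in(0,1)$ with the following property. For every graph with $E$ links, degrees at most $d$ and no component $C$ or $B$, there are $x_C,x_B\ge0$ such that*

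$$
\ell n_\ell\le\sum_Hx_Hw^H_\ell\quad(3\le\ell\le K),\qquad \sum_H\sigma_Hx_H\le(1-\varepsilon)R_K,\qquad\sum_Hx_H\le(1-\varepsilon)E .
$$

Thus a mixture of cliques and bicliques supplies at least as many cycles of every length, using strictly fewer links and strictly fewer closing links. The proof is in section 5.

### 3.2. Scaling with $N$ of control parameters

We put $\alpha_\ell=\gamma_\ell\log N+\tilde\alpha_\ell$, with fixed $\gamma_\ell\ge0$ and $\tilde\alpha_\ell\in\mathbb R$, and define

$$
g_H=\sum_\ell\gamma_\ell w_\ell^H-\sigma_H,\qquad g=\max(0,g_C,g_B).\tag{5}
$$

By Lemma 2, every remainder satisfies

$$
\sum_\ell\ell\gamma_\ell n_\ell\le\sum_Hx_H(\sigma_H+g)\le(1-\varepsilon)\min\{R_K+gE,\ (1+g/\sigma_B)R_K\}.
$$

The $\tilde\alpha_\ell$ contribute a factor $e^{O(R_K)}$ to its weight. Lemma 1, with $z=O(N^{1-\varepsilon})$ and $z=O(N^{1-\varepsilon^2})$ respectively, now gives

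$$
Y_M\le\Omega_M\,N^{(1-\varepsilon)g(S-dM)/2}e^{o(N)},\qquad\text{and}\qquad Y_M\le\Omega_Me^{o(N)}\ \text{ if } g\le\varepsilon\sigma_B.\tag{6}
$$

Both bounds are uniform in $M$.

Next we apply Stirling's formula to (3), with $\Omega_M$ in place of $Y_M$. Each graphlet carries the power $N^{v_H-1-e_H+e_H\sum_\ell\gamma_\ell w^H_\ell}=N^{e_Hg_H}$. Uniformly in $(j_C,j_B)$, the summand becomes

$$
\Omega_0\exp\Big(\frac d2N\log N\sum_H\mu_Hg_H+N\Phi(\mu_C,\mu_B)+o(N)\Big).\tag{7}
$$

Here, with $h(x)=x\log x-x$ and $z_H=(d!)^{v_H}a_H^{-1}\exp(e_H\sum_\ell\tilde\alpha_\ell w^H_\ell)$,

$$
\Phi=\tfrac12[h(\bar k-d\mu)-h(\bar k)]+h(p)-h(p-\mu)+\sum_H\Big[\frac{\mu_H}{v_H}\log z_H-h\Big(\frac{\mu_H}{v_H}\Big)\Big].\tag{8}
$$

Let $\mathcal D$ be the set of $(\mu_C,\mu_B)\ge0$ with $\mu\le p$, with $\mu_H=0$ unless $g_H=g$, and with $\mu=1$ if $g>0$.

**Theorem 1.** *Assume (2), and assume that $g=0$ or that the degrees are regular. Then*

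$$
\log(Z_N/\Omega_0)=\frac d2\,g\,N\log N+N\max_{\mathcal D}\Phi+o(N).\tag{9}
$$

*The pair $(\mu_C,\mu_B)$ lies outside any fixed neighbourhood of the maximisers with exponentially small probability. For each fixed $L$, the expected number of cycles of length at most $L$ in the remainder is $o(N)$.*

*Proof.* For the lower bound, keep one term of (3) that approximates a maximiser, and use (4) and (7). If $g>0$, choose it with $S_0\le S-dM=O(1)$.

For the upper bound, (6) and (7) bound each term by $\Omega_0\,e^{N\Phi+o(N)}$ times

$$
\exp\Big(\frac d2N\log N\Big[g-\sum_H\mu_H(g-g_H)-\varepsilon g(1-\mu)\Big]\Big).
$$

The square bracket is at most $g$, with equality precisely on $\mathcal D$. There are $O(N^2)$ terms and $\Phi$ is continuous. This proves (9) and the concentration.

Finally, take $L\ge K$ and multiply the weight of each remainder by $N^{\varepsilon R_L/2}$. Since $R_K\le R_L$, Lemma 1 with $z=O(N^{1-\varepsilon/2})$ gives the same upper bound. Hence $\langle N^{\varepsilon R_L/2}\rangle=e^{o(N)}$, and Jensen's inequality gives $\langle R_L\rangle=o(N)$. ∎

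When the maximiser is unique, the cycle densities are therefore

$$
\lim_{N\to\infty}\frac{\ell\langle n_\ell\rangle}N=\frac d2\sum_H\mu_Hw^H_\ell .
$$

### 3.3. Phase phenomenology of the ensemble

**Phase diagram.** Consider regular graphs first. Theorem 1 gives three phases in the space of the $\gamma_\ell$:

- a tree-like phase, $\mu=0$, where $g_C,g_B<0$;
- a clique phase, $\mu_C=1$, where $g_C>\max(0,g_B)$;
- a biclique phase, $\mu_B=1$, where $g_B>\max(0,g_C)$.

For $K=4$ the boundaries lie on the lines

$$
g_C=0:\ \gamma_3+(d-2)\gamma_4=\frac1{d+1},\qquad g_B=0:\ \gamma_4=\frac1{d^2},\qquad g_C=g_B:\ \gamma_3-\gamma_4=\frac1{d^2(d+1)}.
$$

They meet in a triple point, which for $d=3$ is $(\gamma_3,\gamma_4)=(5/36,1/9)$. At $\gamma_4=0$ we confirm the threshold $\gamma_3=1/(d+1)$ predicted in [5].

On the boundaries the parameters $\tilde\alpha_\ell$ take over. With $\zeta_H=v_Hz_Hd^{-e_H}$, equation (8) reduces to

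$$
\Phi=\Big(\frac d2-1\Big)(1-\mu)\log(1-\mu)+\sum_H\frac{\mu_H}{v_H}\Big[\beta_H+\log\frac{\zeta_H}{\mu_H}\Big].\tag{10}
$$

Call $H$ *active* if $g_H=g$. Maximisers have $\mu_H>0$ for every active $H$, because the slope at $\mu_H=0$ is infinite. Differentiation shows that they are of one of two types:

$$
\text{connected } (\mu<1):\ \ \mu_H=\zeta_H(1-\mu)^{1-\beta_H};\qquad\quad\text{disconnected } (\mu=1):\ \ \mu_H=\zeta_Hx^{v_H}.\tag{11}
$$

In the second case $x$ is fixed by $\sum_H\mu_H=1$. Only this case occurs for $g>0$. Formally setting $d=2$ gives $\beta_H=1$, and (11) becomes the $K=4$ solution of [1].

At a connected maximiser, the second derivative of $\Phi$ along the ray from the origin cannot be positive. Thus $(d/2-1)\mu^2/(1-\mu)\le\sum_H\mu_H/v_H\le\mu/(d+1)$, and every maximiser satisfies

$$
\mu\le\frac2{d(d-1)}\qquad\text{or}\qquad\mu=1.\tag{12}
$$

No choice of control parameters produces a value in between.

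**Order of the transition.** Let $g=0$, with a single active graphlet, whose index we drop. Then

$$
v\Phi'(\mu)=\log\zeta-\log[\mu(1-\mu)^{\beta-1}].
$$

The only possible maximisers are $\mu=1$ and the root $\mu<1/\beta$ of $\zeta=\mu(1-\mu)^{\beta-1}$, when it exists. At this root,

$$
v[\Phi(\mu)-\Phi(1)]=-\log\mu-\beta(1-\mu).
$$

On $(0,1/\beta]$ this decreases from $+\infty$ to a negative value. So $\mu$ increases smoothly with $\zeta$ up to $\zeta_c$, and then jumps from $\mu_c$ to $1$, where

$$
\mu_c=e^{-\beta(1-\mu_c)}\in(0,1),\qquad\zeta_c=\mu_c(1-\mu_c)^{\beta-1}.\tag{13}
$$

The transition is of first order for every $d\ge3$. For $d=3$ we have $\mu_c\approx0.06$ for cliques and $\mu_c\approx0.02$ for bicliques.

**Connectivity.** For $g=0$, a regular remainder with $n\ge\eta N$ nodes has a component with at least $(1-\eta)n$ nodes, for any fixed $0<\eta<1/3$. Indeed, otherwise some union of components has size $s\in[\eta n,(1-\eta)n]$. The fraction of such pairings is at most

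$$
\sum_s\binom ns\frac{(ds-1)!!\,(dn-ds-1)!!}{(dn-1)!!}=e^{-\Theta(N)}.
$$

By Hölder's inequality with exponent $1+\varepsilon$ and Lemma 1, their total weight is at most $\Omega_Me^{-\Theta(N)}$. They therefore have exponentially small probability under (1).

**Irregular degrees.** Let $g=0$, again with one active graphlet. Let $\nu=dp/\bar k<1$ be the fraction of stubs on nodes of maximal degree, and put $p'=\bar k/d-p$. From (8),

$$
(p'+p-\mu)\,\Phi''(\mu)=\frac\beta v-\frac{p'}{p-\mu}-\frac{p'+p}{v\mu}.
$$

The maximum of the right-hand side over $0<\mu<p$ is $\beta/v-\big(\sqrt{p'}+\sqrt{(p'+p)/v}\big)^2/p$. It is positive precisely when

$$
\sqrt{\beta\nu}>1+\sqrt{v(1-\nu)}.\tag{14}
$$

As the activity $z_H$ grows from $0$ to $\infty$, the maximiser increases from $0$ to $p$. If (14) holds, it must jump over the interval where $\Phi''>0$. Otherwise $\Phi$ is strictly concave and the maximiser varies continuously. Equality in (14) thus marks the critical end point of the first order transition. For cliques with $d=3$ it lies at $\nu=(27+12\sqrt2)/49\approx0.90$.

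### 3.4. Spectral densities of adjacency matrices

For regular graphs, Theorem 1 shows that all but $o(N)$ nodes of the remainder have tree neighbourhoods of any fixed radius. The spectral moments of the remainder are therefore asymptotically those of the Kesten–McKay law [13],

$$
\varrho_{\rm KM}(\lambda)=\frac{d\sqrt{4(d-1)-\lambda^2}}{2\pi(d^2-\lambda^2)},\qquad|\lambda|\le2\sqrt{d-1}.
$$

Whenever the maximiser is unique, the eigenvalue density thus converges weakly, in probability, to

$$
\varrho=(1-\mu)\varrho_{\rm KM}+\mu_C\,\frac{\delta_d+d\,\delta_{-1}}{d+1}+\mu_B\,\frac{\delta_d+\delta_{-d}+(2d-2)\delta_0}{2d},\tag{15}
$$

where $\delta_\lambda$ is a unit mass at $\lambda$.

## 4. Microcanonical approach

The values of $\mu$ excluded by (12) can be reached with a hard constraint. Fix $3\le\ell\le K$, and let $H=C$ for odd $\ell$ and $H=B$ for even $\ell$. For $0<\mu_0<1$, consider the event

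$$
\mathcal U=\{\ell n_\ell\ge\mu_0w_\ell^H\,dN/2\}.
$$

**Theorem 2.** *Assume (2). For a uniformly random $d$-regular graph,*

$$
\log\mathbb P(\mathcal U)=-\frac{\beta_H\mu_0}{v_H}N\log N+N\Big\{\Big(\frac d2-1\Big)(1-\mu_0)\log(1-\mu_0)+\frac{\mu_0}{v_H}\Big[\beta_H+\log\frac{v_H(d!)^{v_H}}{a_Hd^{e_H}\mu_0}\Big]\Big\}+o(N).
$$

*Conditionally on $\mathcal U$, we have $\mu_H\to\mu_0$ in probability, and the rest of the graph has $o(N)$ cycles of each fixed length.*

*Proof.* The number of regular graphs is of order $\Omega_0$. The lower bound follows from (4) and (7) at zero bias, with $j_H=\lceil\mu_0N/v_H\rceil$.

For the upper bound let $\gamma^\pm=(1\pm\eta)\sigma_H/w^H_\ell$, and bias only the $\ell$-cycles. For small $\eta>0$ we have $g\le\varepsilon\sigma_B$. The other graphlet $H'$ then has $g_{H'}\le-c<0$, since $w^B_\ell=0$ for odd $\ell$, while $w_\ell^C\le w^B_\ell$ and $\sigma_C>\sigma_B$ for even $\ell$.

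Bound the indicator of $\mathcal U$ by $N^{\gamma^\pm(\ell n_\ell-\mu_0w^H_\ell dN/2)}$, using $\gamma^+$ if $\mu_H\le\mu_0$ and $\gamma^-$ otherwise. By (6) and (7), each pair $(j_C,j_B)$ contributes at most

$$
\Omega_0\exp\Big(-\frac d2N\log N\,\big[\sigma_H\mu_0+\eta\sigma_H|\mu_H-\mu_0|+c\mu_{H'}\big]+N\Phi+o(N)\Big),
$$

where $\Phi$ is (10) at $\tilde\alpha_\ell=0$. Since $d\sigma_H/2=\beta_H/v_H$, this gives the formula, and forces $\mu_H\to\mu_0$ and $\mu_{H'}\to0$. Inserting the factor $N^{\varepsilon^2R_L/2}$, as in the proof of Theorem 1, controls the cycles in the remainder. ∎

For triangles, Theorem 2 adds the order $N$ term to the result of [6]. For squares at every $d\ge3$, and for $\ell$-cycles at $d\ge c_0\ell^3$, it proves the conjecture of [8] in the form established for triangles in [6], that is, up to $o(N)$ nodes.

## 5. Proof of the cycle inequality

### 5.1. Reduction to single links

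Attach infinite trees to make the graph $d$-regular, which changes no cycle. Order the nodes by independent uniform times in $[0,1]$, and write $r=r_K$. Let $\Gamma(u)$ be the set of neighbours of $u$, and $\Gamma[u]=\Gamma(u)\cup\{u\}$.

For a link $e=uv$ put

$$
U=\Gamma(u)\setminus\{v\},\quad V=\Gamma(v)\setminus\{u\},\quad T=U\cap V,\quad U'=U\setminus T,\quad V'=V\setminus T .
$$

Let $t=t_e=|T|=w_3(e)$ and $m=m_e=d-1-t$. The number of adjacent pairs in $U\times V$ is $w_4(e)$. Let $q$ be the number in $U'\times V'$. A node of $T$ has only $d-2$ neighbours besides $u$ and $v$, so

$$
w_4\le t(d-2)+q,\qquad\delta:=1-\frac{w_4}{(d-1)^2}\ge\frac{t(m+1)}{(d-1)^2}.\tag{16}
$$

If $\delta=0$, the link lies in a biclique component. Hence $\delta\ge(d-1)^{-2}$ for every link.

Each of the following events makes $e$ closing.

- $\mathcal E_3$: some node of $T$ precedes both $u$ and $v$. This has probability $t/(t+2)$, as in [6].
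- $\mathcal E_4$: there are adjacent $a\in U'$ and $b\in V'$, with $a$ before $v$ and $b$ before $u$.

To check the second, suppose by symmetry that $u$ precedes $v$. Then $bv$, $ab$ and $ua$ are all listed before $uv$.

Let $J$ count the nodes of $U'$ before $v$, and $J'$ the nodes of $V'$ before $u$. These are independent and uniform on $\{0,\dots,m\}$. List $U'$ and $V'$ in time order as $a_1,a_2,\dots$ and $b_1,b_2,\dots$. The two lists are uniform, and independent of each other and of $(J,J',\mathcal E_3)$.

For each of the $\Lambda$ links on a cycle of length at most $K$, we shall construct nonnegative $x_C(e)$, $x_B(e)$, a slack $s_e$ and an error $\kappa_e$ with

$$
w_\ell(e)\le\sum_Hx_H(e)w^H_\ell,\qquad\sum_Hx_H(e)\le1-s_e+\kappa_e,\qquad\sum_H\sigma_Hx_H(e)\le r(e)-s_e+\kappa_e .\tag{17}
$$

They will satisfy $\sum_e\kappa_e\le\frac12\sum_es_e$, and $s_e\ge\varepsilon_0(d,K)>0$ whenever $t\ne d-1$.

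This suffices. If $uv$ has $t=d-1$, then some link at $u$ has $1\le t\le d-2$, since otherwise $\Gamma[u]$ would be a clique component. So $\sum_es_e\ge\varepsilon_0\Lambda/(2d)$. Summing (17) and using $R_K\le\Lambda\le E$ gives Lemma 2 with $\varepsilon=\varepsilon_0/(4d)$.

### 5.2. Triangles and squares

For $K=4$ take $x_C=t/(d-1)$, $x_B=q/(d-1)^2$ and $\kappa_e=0$. The first inequality of (17) follows from (16). If $t=d-1$, the others hold with $s_e=0$, by $\mathcal E_3$.

Otherwise $x_C+x_B<1$. There are only finitely many local configurations, so it remains to prove the strict inequality

$$
r(e)>\frac t{d+1}+\frac q{d^2}.\tag{18}
$$

Let $\mathcal F\subset\mathcal E_4$ be the event that $J,J'\ge1$ and that $a_1,b_1$ are adjacent. If $t=0$, then $0<q<m^2$ and $\mathbb P(\mathcal F)=q/d^2$. The event $\mathcal E_4$ also occurs with positive probability when $a_1,b_1$ are not adjacent, which proves (18).

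If $1\le t\le d-2$, then $\mathbb P(\mathcal E_3\cup\mathcal F)$ is an affine function of $q\in[0,m^2]$, so we need only check the endpoints. At $q=0$ it equals $t/(t+2)>t/(d+1)$. At $q=m^2$, let $y$ and $y'$ be one minus the times of $u$ and $v$. The complementary probability is

$$
\int_0^1\!\!\int_0^1\max(y,y')^t\,(y^m+y'^m-y^my'^m)\,dy\,dy'=\frac2{m+1}\Big[\frac{m+2}{d+1}-\frac1{d+m+1}\Big]\le\frac{2m+3}{(m+1)(d+1)}.
$$

Since $1\le m\le d-2$, this gives

$$
\mathbb P(\mathcal E_3\cup\mathcal F)-\frac t{d+1}\ge\frac{m^2+m-1}{(m+1)(d+1)}\ge\frac{m^2}{d^2-1}>\frac{m^2}{d^2}.
$$

This proves Lemma 2 for $K=4$.

### 5.3. Longer cycles: counting walks

From now on, constants in $O(\cdot)$ are absolute. We fix a small absolute constant $\delta_*>0$. We then take $c_0$ so large that $\omega=K^3/d$ is sufficiently small in terms of $\delta_*$.

As in [8], we bound cycles through spectral estimates on walks. Here we need estimates for individual links, with quantitative stability.

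Let $W_\ell=(\mathbf A^{\ell-1})_{uv}$ count the walks of length $\ell-1$ from $u$ to $v$. Of these, $W_\ell-w_\ell$ are *degenerate*, meaning that they repeat a node. Let $W^H_\ell$ be the corresponding count in $H$. For $H=C$, and for $H=B$ with $\ell$ even,

$$
(1-K^2/d)\,d^{\ell-2}\le w^H_\ell\le W^H_\ell\le d^{\ell-2}.\tag{19}
$$

Map $H$ into the graph, sending a marked link to $uv$. For $C$ use a bijection onto $\Gamma[v]$. For $B$ map the two sides bijectively onto $\Gamma(u)$ and $\Gamma(v)$. Call a link of $H$ *broken* if its image is not a link.

Consider the automorphisms of $H$ that fix the two marked nodes, and suppose that at most a fraction $\theta$ of each orbit of links is broken. The set of degenerate walks is invariant under these automorphisms, so at most a fraction $K\theta$ of them use a broken link. The others map injectively to degenerate walks from $u$ to $v$. With (19) we obtain

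$$
w_\ell-w_\ell^H\le W_\ell-W^H_\ell+\omega\theta d^{\ell-2}.\tag{20}
$$

Put $P=\mathbf A/d$, which is self-adjoint with spectrum in $[-1,1]$, and $k=\ell-3$. For real unit vectors $f_u,f_v$ put $\psi_\pm=(f_u\pm f_v)/2$. Then $\|\psi_+\|^2+\|\psi_-\|^2=1$, and for any polynomial $F$,

$$
\langle f_u,F(P)f_v\rangle=\langle\psi_+,F(P)\psi_+\rangle-\langle\psi_-,F(P)\psi_-\rangle .
$$

**Comparison with the biclique.** Let $f_u,f_v$ be the normalised indicators of $\Gamma(u),\Gamma(v)$. Then $W_\ell=d^{\ell-2}\langle f_u,P^kf_v\rangle$ and $\langle f_u,f_v\rangle=t/d$. Since $W_4=w_4+2d-1$,

$$
\langle\psi_+,(1-P)\psi_+\rangle+\langle\psi_-,(1+P)\psi_-\rangle=\sigma_B\delta .
$$

For odd $k$ we have $1\mp x^k\ge(1\mp x)/2$ on $[-1,1]$. Hence $W_\ell\le d^{\ell-2}(1-\sigma_B\delta/2)$. Also $W^B_\ell=d^{\ell-2}$, and (20) holds with $\theta=\delta$. Therefore

$$
w_\ell\le(1-\delta/3)\,w_\ell^B\qquad(\ell\text{ even}).\tag{21}
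$$

For even $k$ we have $0\le x^k\le1$ and $1-x^k\le K(1+x)$. These give

$$
w_\ell\le d^{\ell-2}\min\{(1+t/d)/2,\ t/d+K\delta\}\qquad(\ell\text{ odd}).\tag{22}
$$

**Comparison with the clique.** Suppose $t\ge3d/4$ and $\ell\ge4$. Now let $f_u,f_v$ be the normalised indicators of $\Gamma[u],\Gamma[v]$.

Dividing $\lambda^{\ell-1}$ by $(\lambda+1)^2$ gives the quotient $\sum_{i=0}^k(-1)^i(i+1)\lambda^{k-i}$ and a linear remainder. The latter contributes equally to $W_\ell$ and $W_\ell^C$. Write the quotient at $\lambda=dx$ as $d^kF(x)$. Then $F(x)=x^k+\rho(x)$, with $|\rho|\le3/d$ and $|\rho'|\le3K/d$ on $[-1,1]$, and

$$
\frac{W_\ell-W^C_\ell}{(d+1)d^k}=\langle\psi_+,[F(P)-F(1)]\psi_+\rangle-\langle\psi_-,[F(P)+F(1)]\psi_-\rangle .\tag{23}
$$

Let $D_v=\sum_{a\in\Gamma(v)}m_{va}$ be the number of ordered pairs of distinct non-adjacent nodes in $\Gamma(v)$. Then $\langle f_v,(1-P)f_v\rangle=D_v/(d(d+1))$. Since $F(x)-F(1)\le3K(1-x)/d$, the first inner product in (23) is at most $O(K/d^3)(D_u+D_v)$.

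The vector $\psi_-$ has $m$ equal positive entries and $m$ opposite ones, and $\|\psi_-\|^2=m/(2(d+1))$. Consequently

$$
\|P\psi_-\|^2\le\|P\psi_-\|_\infty\|P\psi_-\|_1\le\frac md\|\psi_-\|^2\le\frac14\|\psi_-\|^2 .
$$

As $k\ge1$, the second inner product in (23) is at least $(\frac12-\frac6d)\|\psi_-\|^2\ge\frac13\|\psi_-\|^2$.

Define $\xi_e=d^{-2}\sum_{a\in T}(m_{ua}+m_{va})$. Separating the pairs that meet $T$ gives $D_v\le m(m+1)+2\sum_{a\in T}m_{va}$, and likewise for $u$. Thus $(D_u+D_v)/d^2=O(m/d+\xi_e)$, and (20) holds with $\theta=O(m/d+\xi_e)$. Combining (20) and (23),

$$
w_\ell-w^C_\ell\le d^{\ell-2}\Big[-\frac m{6d}+O(\omega)\Big(\frac md+\xi_e\Big)\Big].
$$

Hence, for an absolute constant $c_1$,

$$
w_\ell\le\Big(1-\frac m{7d}+c_1\omega\xi_e\Big)w_\ell^C\qquad(t\ge3d/4).\tag{24}
$$

This also holds for $\ell=3$, where $w_3/w_3^C=1-m/(d-1)$.

### 5.4. Longer cycles: three classes of links

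**Class I: $t\ge3d/4$.** Let $x_C$ be the bracket in (24), and $x_B=0$. By $\mathcal E_3$ we have $r(e)\ge t/(t+2)\ge\sigma_C-3m/d^2$. So (17) holds with $s_e=m/(8d)$ and $\kappa_e=c_1\omega\xi_e$.

In the other two classes we take $\kappa_e=0$.

**Class II: $t<3d/4$ and $\delta\le\delta_*$.** By (16), $t\le4\delta d$. Put

$$
x_C=\max_{\ell\text{ odd}}w_\ell/w^C_\ell,\qquad x_B=1-\delta/4-x_C .
$$

By (19) and (22), $x_C\le0.9$ and $x_C=O(K\delta)$. In particular $x_B\ge0$. For even $\ell$, equations (19) and (21) give

$$
x_Cw^C_\ell+x_Bw^B_\ell\ge\big(1-\delta/4-O(\omega\delta)\big)w^B_\ell\ge w_\ell .
$$

Furthermore, $\sum_H\sigma_Hx_H\le\sigma_B(1-\delta/4)+O(K\delta/d^2)$.

A fraction $O(\delta)$ of the pairs in $U'\times V'$ are non-adjacent. So $\mathcal E_4$ can fail only in one of three ways:

- $\min(J,J')=0$, with probability $1-(1-1/(d-t))^2=1-\sigma_B+O(\delta/d)$;
- $\min(J,J')=1$ and $a_1,b_1$ are non-adjacent, with probability $O(\delta/d)$;
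- both pairs $a_1,b_1$ and $a_2,b_2$ are non-adjacent, with probability $O(\delta^2)$.

Thus $r(e)\ge\sigma_B-O(\delta/d+\delta^2)$. For small $\delta_*$, (17) holds with $s_e=\delta/5$.

**Class III: $t<3d/4$ and $\delta>\delta_*$.** Put $x_C=\max_\ell w_\ell/w_\ell^C$ and $x_B=0$. By (19), (21) and (22), $x_C\le1-\delta_*/4$. We show that (17) holds with $s_e=\delta_*x_C/8$.

If $x_C\le1/(2K)$, this follows from $r(e)\ge1/K$. Otherwise $w_\ell\ge d^{\ell-2}/(3K)$ for some $\ell$. Let $\tau=\delta_*/32$. Let $X$ count the paths of length $\ell-1$ from $u$ to $v$ whose internal nodes all have times below $\tau$.

At most $\binom{\ell-2}{i}K^id^{\ell-2-i}$ paths share exactly $i$ internal nodes with a given path. Chebyshev's inequality therefore gives

$$
\mathbb P(X=0)\le\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\frac{d^{\ell-2}}{w_\ell}\Big[\Big(1+\frac K{\tau d}\Big)^K-1\Big]=O(\omega/\tau).
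$$

The link is closing if $X>0$ and both $u$ and $v$ have times above $\tau$. Hence

$$
r(e)\ge1-2\tau-O(\omega/\tau)\ge1-\delta_*/8\ge x_C+s_e .
$$

**Summation.** In all three classes, $s_e$ is bounded below by a positive function of $d$ and $K$ unless $t=d-1$. Also $s_e\ge\delta_*t_em_e/(8d^2)$ in all three, by (16) in class II and by $x_C\ge t/d$ in class III.

Each triangle on a link has two other links, so $\sum_e\xi_e=2\sum_et_em_e/d^2$. It follows that

$$
\sum_e\kappa_e\le\frac{16c_1\omega}{\delta_*}\sum_es_e\le\frac12\sum_es_e .
$$

This completes the proof of Lemma 2. ∎

## 6. Discussion

The ensemble of [1] remains solvable beyond degree two because, under (2), just two graphlets supply short cycles at the lowest cost in entropy. Every other arrangement is worse by a power of $N$ per cycle. The solution differs qualitatively from the 2-regular one. Removing a graphlet from a regular remainder of degree $d\ge3$ makes the next removal cheaper, through the first term of (10). This feedback vanishes at $d=2$. It causes the jump (13), the gap (12), and the inequivalence of the canonical and microcanonical ensembles. Enough nodes of lower degree remove the jump, at the point given by (14).

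Some restriction like (2) is necessary. For $d=3$ neither graphlet contains a pentagon, while the Petersen graph, which maximises the pentagon density [8], has twelve. Disjoint Petersen graphs violate (9) when $\gamma_3=\gamma_4=0$ and $\gamma_5>1/10$. The range $K\le4$ is therefore optimal for cubic graphs. We have not optimised the condition $d\ge c_0K^3$.

Three regimes are not covered: small degrees with $K\ge5$, negative $\gamma_\ell$, and irregular degrees with $g>0$. In the last of these, the simulations of [5] suggest further transitions, involving cliques of successively lower degree.
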